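\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ObsVar}{ObsVar}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\IC}{IC}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[A short proof of isoperimetric rigidity]
{A short proof of isoperimetric rigidity\\ for the observable variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rigidity theorem of Nakajima and Shioya for
geodesic metric measure spaces with an isoperimetric comparison condition and
maximal observable variance. The model measure turns out to be symmetric, so
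that its support is a compact interval or the whole line. In the first case the
space is automatically compact. In the second case the theorem needs local
compactness: without it we give a counterexample to the original statement, and
we prove that straight lines still cover almost every point.
\end{abstract}

\keywords{isoperimetric profile, metric measure space, observable variance, rigidity}

\maketitle

\section{Introduction}

Cheng's maximal diameter theorem \cite{Ch} and the Cheeger--Gromoll splitting
theorem \cite{CG} describe manifolds that are as long as their Ricci curvature
allows. Nakajima and Shioya \cite{NS} found a counterpart in which the
isoperimetric profile takes the place of curvature, and size is measured by the
variance of $1$-Lipschitz functions. In this paper we give a short proof of
their theorem. We also show that one of its alternatives requires local
compactness, which is not assumed in \cite{NS}.

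An \emph{mm-space} is a complete separable metric space $(X,d)$ with a Borel
probability measure $\mu$. Write $U_r(A):=\{d(\cdot,A)<r\}$ and
$B_r(A):=\{d(\cdot,A)\le r\}$. For Borel sets $A$, and for $v$ in the set
$\Image\mu$ of values of $\mu$, put
\[
\mu^+(A):=\limsup_{\varepsilon\to0+}
\frac{\mu(U_\varepsilon(A))-\mu(A)}{\varepsilon},
\qquad I_X(v):=\inf_{\mu(A)=v}\mu^+(A).
\]
We call $X$ \emph{essentially connected} if $\mu^+(A)>0$ whenever $A$ is closed
and $0<\mu(A)<1$.

\begin{defn}[Isoperimetric comparison \cite{NS}]
Let $\nu$ be a Borel probability measure on $\R$ and
$V(s):=\nu((-\infty,s])$. The condition $\IC(\nu)$ on $X$ is that
$I_X(V(s))\ge V'(s)$ for Lebesgue almost every $s\in V^{-1}(\Image\mu)$.
\end{defn}

Fix a continuous, strictly increasing function
$\lambda:[0,\infty)\to[0,\infty)$, and put
\[
\Var_\lambda(\nu):=\iint\lambda(|s-s'|)\,d\nu(s)\,d\nu(s'),
\qquad \Var_\lambda(g):=\Var_\lambda(g_*\mu).
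\]
The \emph{observable variance} $\ObsVar_\lambda(X)$ is the supremum of
$\Var_\lambda(g)$ over the $1$-Lipschitz functions $g:X\to\R$. The class
$\cV_\lambda$ consists of the absolutely continuous probability measures $\nu$
on $\R$ with connected support and $\Var_\lambda(\nu)<\infty$.

Our main theorem is the following form of \cite[Theorem 1.2]{NS}.

\begin{thm}\label{thm:main}
Let $X$ be a geodesic and essentially connected mm-space with $\supp\mu=X$ that
satisfies $\IC(\nu)$ for some $\nu\in\cV_\lambda$. Then
\[
\ObsVar_\lambda(X)\le\Var_\lambda(\nu).
\]
Suppose that equality holds. Then $\nu$ is symmetric about its median, so that
$\supp\nu$ is a compact interval or $\R$, and we have the following.
\begin{enumerate}
\item[(a)] If $\supp\nu$ is compact, then $X$ is compact, and there are
$p,q\in X$ with $d(p,q)=\diam X$ such that the minimal geodesics from $p$ to
$q$ cover $X$. If $X$ is also non-branching, it is homeomorphic to a
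suspension.
\item[(b)] If $\supp\nu=\R$ and $X$ is locally compact, then $X$ is covered by
straight lines that cross only at branch points. If $X$ is also non-branching,
it is homeomorphic to $Y\times\R$ for a metric space $Y$.
\end{enumerate}
\end{thm}

The statement in \cite{NS} has the same hypotheses and the same inequality. In
the equality case it lists three alternatives: (1) the conclusion of (a),
without compactness; (2) a covering by rays from one point, with a cone in place
of the suspension; (3) the conclusion of (b). They correspond to $\supp\nu$
being a compact interval, a half-line, and $\R$. By Theorem~\ref{thm:main} the
half-line never occurs.

In one respect we prove less than is stated there: we assume local compactness
in (b). This cannot be avoided, because the original statement is false without
it.

\begin{prop}\label{prop:example}
There is a non-branching mm-space that satisfies the hypotheses of
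Theorem~\ref{thm:main}, with equality, for the standard Gaussian measure $\nu$
and $\lambda(t)=t^2$, and for which none of {\rm(1)}, {\rm(2)}, {\rm(3)} holds.
It is neither covered by straight lines nor homeomorphic to a product
$Y\times\R$.
\end{prop}

The lines in \cite{NS} are derived from an identity for distances to level sets
\cite[Lemma 4.5]{NS}, and such distances need not be attained. Complete
Riemannian manifolds are locally compact, so the example does not affect the
applications to them. What remains true in general is the following.

\begin{prop}\label{prop:ae}
In Theorem~\ref{thm:main}, suppose that equality holds and $\supp\nu=\R$. Then,
whether or not $X$ is locally compact, a set of full measure in $X$ is covered
by straight lines that cross only at branch points.
\end{prop}

The two propositions are proved in Sections~\ref{sec:example} and
\ref{sec:appendix}. They are not used in the proof of Theorem~\ref{thm:main}.

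\bigskip\noindent
{\bf Idea of proof of Theorem \ref{thm:main}.}
Integrating $\IC(\nu)$ gives a lower bound for the measure of neighborhoods. It
shows that every $1$-Lipschitz function is distributed as a nondecreasing
$1$-Lipschitz image of $\nu$. In the equality case some $1$-Lipschitz function
$f$ has distribution $\nu$. This much is due to \cite[Theorems 3.12, 3.14 and
Lemma 5.1]{NS}, following Gromov \cite[\S9]{Gr} and Nakajima \cite{N}; for the
integration of isoperimetric inequalities see also \cite{BH,Le}. We reprove it
in a condensed form.

The simplification lies in the rigidity part. In \cite[\S4]{NS} it is deduced
from the maximality of $f_*\mu$ in the Lipschitz order, by means of tail
comparisons, separation distances, families of competitors with atoms, and a
separate construction of the extremal points of $f$. That route proves a theorem
with a weaker hypothesis \cite[Theorem 4.1]{NS}, which we neither use nor
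reprove. We replace it with three observations.
\begin{itemize}
\item The function $-f$ is extremal as well. Hence $\nu$ is symmetric.
\item The set $B_r(\{f\le a\})$ lies in $\{f\le a+r\}$ and has at least the same
measure. Hence $f-a$ is the distance from $\{f\le a\}$ outside this set.
\item If $\supp\nu$ is bounded, the measure of $r$-balls is bounded away from
zero. Hence $X$ is compact.
\end{itemize}
The second is a volume argument of the kind used in Shiohama's proof \cite{Sh}
of Cheng's theorem. On graphs, Alon, Boppana and Spencer \cite{ABS} showed that
maximizers of the variance are signed distance functions. The splicing of lines
in Section~\ref{sec:proof} is taken from \cite{NS}. The homeomorphisms, whose
proofs are not written out there, come from a standard argument for
non-branching spaces; compare \cite{Oh}.

\section{Preliminaries}

A \emph{minimal geodesic} is an isometric embedding of an interval. It is a
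\emph{ray} if the interval is $[0,\infty)$, and a \emph{straight line} if it is
$\R$. A space is \emph{non-branching} if two minimal geodesics defined on the
same interval coincide as soon as they agree on a nondegenerate subinterval. As
in the proof in \cite[\S5]{NS}, straight lines \emph{cross only at branch
points} if following one of them up to a common point, and another from there
on, always gives a straight line. The \emph{suspension} of $Y$ is the quotient
of $Y\times[-R,R]$, $R>0$, in which each of the two ends is collapsed to a
point.

We use the following textbook facts; see \cite[Chapter 2]{BBI} for the metric
geometry. A nondecreasing function $W$ is differentiable almost everywhere, and
\begin{equation}\label{eq:monotone}
\int_s^tW'\le W(t)-W(s)\qquad(s\le t).
\end{equation}
An absolutely continuous function maps null sets to null sets. A complete,
locally compact geodesic space is proper, that is, its closed balls are compact
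(Hopf--Rinow). A sequence of $1$-Lipschitz maps from a separable space to a
proper space that is bounded at one point has a subsequence converging uniformly
on compact sets (Arzel\`a--Ascoli).

Except in Section~\ref{sec:example}, $X$ and $\nu$ are as in
Theorem~\ref{thm:main}. Put $S:=\supp\nu$ and let $J$ be its interior. Then $V$
restricts to an increasing homeomorphism $J\to(0,1)$, whose inverse we denote by
$V^{-1}$. Translating $\nu$, we assume that its unique median is $0$.

\section{Isoperimetric Comparison and Distribution Functions}

In this section we integrate the condition $\IC(\nu)$.

\begin{lem}\label{lem:growth}
Let $g:X\to\R$ be $1$-Lipschitz and $F(t):=\mu(g\le t)$. If $a,t\in\R$ satisfy
$F(t)>0$ and $F(t)\ge V(a)$, then $F(t+r)\ge V(a+r)$ for all $r\ge0$.
\end{lem}

\begin{proof}
We may assume $F(t+r)<1$. Then $W:=V^{-1}\circ F$ is defined and nondecreasing
on $[t,t+r]$, and $W(t)\ge a$. By \eqref{eq:monotone} it suffices to show that
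$W'\ge1$ almost everywhere on $[t,t+r]$.

We have $U_\varepsilon(\{g\le\tau\})\subset\{g\le\tau+\varepsilon\}$. Together
with essential connectedness, this gives
\begin{equation}\label{eq:Fprime}
F'(\tau)\ge\mu^+(\{g\le\tau\})>0\qquad\text{for a.e. }\tau\in[t,t+r].
\end{equation}
Let $N$ be the set of $s\in J$ at which either $V$ is not differentiable, or
$V(s)\in\Image\mu$ and $I_X(V(s))<V'(s)$. It is null, and hence so is $V(N)$.
By \eqref{eq:monotone}, the integral of $F'$ over the preimage under $F$ of an
interval is at most the length of that interval. Covering $V(N)$ by intervals of
arbitrarily small total length, we find that $F'=0$ almost everywhere on
$F^{-1}(V(N))$. So \eqref{eq:Fprime} forces $W(\tau)\notin N$ for almost every
$\tau$. The chain rule for $F=V\circ W$ now gives, almost everywhere,
\[
V'(W(\tau))\,W'(\tau)=F'(\tau)\ge I_X(F(\tau))\ge V'(W(\tau)).
\]
Since $F'(\tau)>0$, we have $V'(W(\tau))>0$, and therefore $W'(\tau)\ge1$.
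\end{proof}

\begin{prop}\label{prop:comparison}
\begin{enumerate}
\item If $A\subset X$ is a nonempty Borel set and $\mu(A)\ge V(a)$, then
$\mu(B_r(A))\ge V(a+r)$ for all $r\ge0$.
\item For every $1$-Lipschitz function $g:X\to\R$ there is a nondecreasing
$1$-Lipschitz function $h:J\to\R$ with $g_*\mu=h_*\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma~\ref{lem:growth} to $g=d(\cdot,A)$ and $t>0$, for which $F(t)>0$
because $\mu$ has full support. Then let $t\to0+$.

(2) The function $h(s):=\min\{t\mid F(t)\ge V(s)\}$ is nondecreasing on $J$, and
$h(s)\le t$ if and only if $V(s)\le F(t)$. Thus
$\nu(h\le t)=\nu(V\le F(t))=F(t)$. Lemma~\ref{lem:growth} with $a=s$ and
$t=h(s)$ gives $h(s+r)\le h(s)+r$ for $r\ge0$.
\end{proof}

\section{Extremal $1$-Lipschitz Function}

We find a function with distribution $\nu$ and show that it is a distance
function.

\begin{lem}\label{lem:extremal}
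We have $\ObsVar_\lambda(X)\le\Var_\lambda(\nu)$. If equality holds, there is a
$1$-Lipschitz function $f:X\to\R$ such that $f_*\mu=(-f)_*\mu=\nu$.
\end{lem}

\begin{proof}
For $g$ and $h$ as in Proposition~\ref{prop:comparison}(2),
\begin{equation}\label{eq:var}
\Var_\lambda(g)=\iint\lambda(|h(s)-h(s')|)\,d\nu(s)\,d\nu(s')
\le\Var_\lambda(\nu).
\end{equation}
If equality holds here, then $|h(s)-h(s')|=|s-s'|$ almost everywhere for
$\nu\otimes\nu$, and so on all of $J\times J$ by continuity. As $h$ is
nondecreasing, $g_*\mu$ is then a \emph{translate} of $\nu$.

Now let $\Var_\lambda(g_n)\to\Var_\lambda(\nu)$, with corresponding functions
$h_n$. Adding constants, we arrange $h_n(0)=0$. Then $\{g_n\le0\}$ and
$\{g_n\ge0\}$ have measure at least $1/2$, so both meet a fixed ball
$B_\rho(x_0)$ of measure greater than $1/2$. Hence $|g_n(x_0)|\le\rho$. Along a
subsequence, $g_n\to f$ and $h_n\to h$ pointwise, with $1$-Lipschitz limits.
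Dominated convergence gives $f_*\mu=h_*\nu$ and, with the majorant
$\lambda(|s-s'|)$, also $\Var_\lambda(f)=\Var_\lambda(\nu)$.

Thus both $f$ and $-f$ give equality in \eqref{eq:var}, and their distributions
are translates of $\nu$. Add a constant to $f$ so that its median is $0$. Then
both distributions equal $\nu$.
\end{proof}

\begin{lem}\label{lem:distance}
Let $f:X\to\R$ be $1$-Lipschitz with $f_*\mu=\nu$. Let $A\subset\{f\le a\}$ be a
nonempty Borel set with $\mu(A)=V(a)$. Then
\[
d(x,A)=f(x)-a\qquad\text{whenever }f(x)\ge a.
\]
\end{lem}

\begin{proof}
The inequality $\ge$ holds because $f$ is $1$-Lipschitz. Take $r>f(x)-a$. We
have $B_r(A)\subset\{f\le a+r\}$, while Proposition~\ref{prop:comparison}(1)
gives $\mu(B_r(A))\ge V(a+r)=\mu(f\le a+r)$. The open set
$\{f<a+r\}\setminus B_r(A)$ is therefore null, hence empty. So $d(x,A)\le r$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

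\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality is part of Lemma~\ref{lem:extremal}. Assume equality and take $f$
as in that lemma. Then $\nu$ is symmetric, so $S=[-R,R]$ for some $R>0$, or
$S=\R$. Since $\mu$ has full support, $S$ is the closure of $f(X)$.

By an \emph{$f$-line} we mean a $1$-Lipschitz curve $\gamma:S\to X$ with
$f(\gamma(t))=t$ for all $t$. It is a minimal geodesic, since
$|s-t|\le d(\gamma(s),\gamma(t))\le|s-t|$. Two $f$-lines can meet only at equal
parameters, and switching from one to the other at a common point gives an
$f$-line again. In particular, if $S=\R$, the $f$-lines are straight lines that
cross only at branch points.

\smallskip
\emph{The covering in {\rm(a)}.}
Let $S=[-R,R]$. Proposition~\ref{prop:comparison}(1) with $A=\{x\}$ and $a=-R$
gives $\mu(B_r(x))\ge V(r-R)>0$ for all $x\in X$ and $r>0$. This bounds the
number of disjoint $r$-balls, so $X$ is totally bounded, and hence compact.
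Choose $p$ and $q$ with $f(p)=-R$ and $f(q)=R$. Lemma~\ref{lem:distance} with
$a=-R$, applied to $f$, $\{p\}$ and to $-f$, $\{q\}$, yields
\begin{equation}\label{eq:poles}
d(p,x)=R+f(x),\qquad d(x,q)=R-f(x)\qquad(x\in X).
\end{equation}
So $d(p,q)=2R$, and a minimal geodesic from $p$ to $x$ followed by one from $x$
to $q$ is an $f$-line through $x$. For any $x$ and $y$, the routes from $x$ to
$y$ via $p$ and via $q$ have total length $4R$. Hence $\diam X=2R$.

\smallskip
\emph{The covering in {\rm(b)}.}
Let $S=\R$ and let $X$ be locally compact, hence proper. By
Lemma~\ref{lem:distance} for $f$ and $-f$, any point $x_0$ is at distance $1$
from each of the closed sets $\{f\le f(x_0)-1\}$ and $\{f\ge f(x_0)+1\}$.
Nearest points $x_{-1}$ and $x_1$ in these sets exist, and
$f(x_{\pm1})=f(x_0)\pm1$ because $f$ is $1$-Lipschitz. Repeating this in both
directions gives points $x_k$, $k\in\mathbb Z$, with $d(x_k,x_{k+1})=1$ and
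$f(x_k)=f(x_0)+k$. Joining consecutive points by minimal geodesics, we get an
$f$-line through $x_0$.

\smallskip
\emph{The homeomorphisms.}
In both cases $X$ is proper. Give the set $Y$ of $f$-lines the metrizable
topology of uniform convergence on compact sets. The map
\[
e:Y\times S\to X,\qquad e(\gamma,t):=\gamma(t),
\]
is continuous, and we have shown that it is onto. If $\gamma_n(t_n)$ converges,
then so does $t_n=f(\gamma_n(t_n))$, and a subsequence of $\gamma_n$ converges
in $Y$ by Arzel\`a--Ascoli. So $e$ is closed, and hence a quotient map.

Let $X$ be non-branching, and suppose that $\gamma(t)=\gamma'(t)$ with $t\in J$.
The $f$-line that switches from $\gamma$ to $\gamma'$ at $t$ shares a segment
with each of them, so $\gamma=\gamma'$. Thus $e$ is injective on $Y\times J$. In
case (b) it is therefore a homeomorphism $Y\times\R\to X$. In case (a),
\eqref{eq:poles} shows that its only other fibers are $e^{-1}(p)=Y\times\{-R\}$
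and $e^{-1}(q)=Y\times\{R\}$. So $X$ is homeomorphic to the suspension of $Y$.
\end{proof}

\section{Example: A Space That Is Not Covered by Lines}\label{sec:example}

We use the Gaussian isoperimetric inequality \cite{Bo,ST}. Let $\gamma^n$ be the
standard Gaussian measure on $\R^n$ and $\Phi$ the distribution function of
$\gamma^1$. The inequality says that a Borel set $E\subset\R^2$ with
$\gamma^2(E)=\Phi(a)$ satisfies
$\gamma^2(U_\varepsilon(E))\ge\Phi(a+\varepsilon)$ for all $\varepsilon>0$.

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $M$ be the $(t,y)$-plane with the smooth Riemannian metric
\[
dt^2+\varphi(t,y)^2\,dy^2,\qquad \varphi(t,y):=\frac{t^2+e^{-y^2}}{1+t^2},
\]
and let $X$ be its metric completion. Note that $\varphi\le1$,
$\varphi\ge e^{-y^2}$ and $\varphi\ge t^2/(1+t^2)$. With
$u:=\int_0^ye^{-s^2}ds$, the map $(t,u)$ is $1$-Lipschitz from $M$ to the
Euclidean plane, and so it extends to $X$. The $y$-axis has finite length, so
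$(0,y)$ converges to points $z_\pm\in X$ as $y\to\pm\infty$. We have
$t(z_\pm)=0$ and $u(z_\pm)=\pm\sqrt\pi/2$, whereas $|u|<\sqrt\pi/2$ on $M$.

\smallskip
\emph{The measure.}
The inclusion of the Euclidean plane into $X$ is $1$-Lipschitz with dense image.
The push-forward $\mu$ of $\gamma^2$ therefore has full support and inherits the
Gaussian isoperimetric inequality. Thus $\mu^+(A)\ge\Phi'(a)>0$ whenever
$\mu(A)=\Phi(a)$. So $X$ is essentially connected and satisfies
$\IC(\gamma^1)$. The $1$-Lipschitz function $t$ has distribution $\gamma^1$, so
that $\ObsVar_\lambda(X)\ge\Var_\lambda(\gamma^1)$. Equality follows from
Theorem~\ref{thm:main} once $X$ is known to be geodesic.

\smallskip
\emph{The space is geodesic and equals $M\cup\{z_+,z_-\}$.}
We claim that if $w_n=(t_n,y_n)\in M$ and $y_n\to\pm\infty$, then
\begin{equation}\label{eq:escape}
d(x,z_\pm)\le\liminf_{n\to\infty}d(x,w_n)\qquad(x\in X).
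\end{equation}
By density and symmetry we may assume $x\in M$ and $y_n\to+\infty$. Suppose
that, along a subsequence, $x$ is joined to $w_n$ by a curve in $M$ of length
less than $L$. For large $n$ this curve crosses the strip $y_n/2\le y\le y_n$,
so it contains a point $w_n'$ of the strip with $\varphi(w_n')\le2L/y_n$. Then
$t(w_n')\to0$ and $y(w_n')\to+\infty$, so $w_n'\to z_+$. Hence
$d(x,z_+)\le L$, which proves \eqref{eq:escape}.

A bounded sequence $w_n\in M$ has bounded $t_n$. So it has a subsequence that
either converges in $M$ or satisfies $y_n\to\pm\infty$. Applying this and
\eqref{eq:escape} to a sequence converging to a given point of $X$, we get
$X=M\cup\{z_+,z_-\}$. Next let $x,x'\in X$. Since $M$ is a dense length space,
there are $w_n\in M$ whose distances to $x$ and to $x'$ tend to $d(x,x')/2$. By
the same alternative, a limit point of $w_n$ or one of $z_\pm$ is a midpoint of
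$x$ and $x'$. A complete metric space with midpoints is geodesic
\cite[Chapter 2]{BBI}.

\smallskip
\emph{Neither of $z_\pm$ is an interior point of a minimal geodesic.}
Suppose that $z_+$ is one; the case of $z_-$ is symmetric. The function $u$
attains its maximum only at $z_+$. So the geodesic contains points $w,w'\in M$
on opposite sides of $z_+$ with $u(w)=u(w')$, that is, $w=(t,y)$ and
$w'=(t',y)$. Since $(t,u)$ is $1$-Lipschitz,
\[
d(w,w')\le|t-t'|\le|t|+|t'|<d(w,z_+)+d(z_+,w'),
\]
a contradiction.

It follows that the interior of any minimal geodesic is a Riemannian geodesic of
$M$, so $X$ is non-branching. It also follows that no straight line contains
$z_+$, and that a ray can contain $z_+$ or $z_-$ only as its initial point. This
excludes the coverings in (3) and (2). Alternative (1) is excluded because $X$
is unbounded.

\smallskip
\emph{The space is not a product.}
For $\varepsilon>0$, the points $(\varepsilon,\pm n)$ eventually lie within
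$2\varepsilon$ of $z_\pm$. They have no convergent subsequence, since no point
of $X$ has $t=\varepsilon$ and $u=\pm\sqrt\pi/2$. So $X$ fails to be locally
compact at exactly two points. In $Y\times\R$ the set of such points is
invariant under translations, and is therefore empty or infinite.
\end{proof}

\section{Appendix: Lines Through Almost Every Point}\label{sec:appendix}

Here we prove Proposition~\ref{prop:ae}. Let $S=\R$, and let $f$ be as in
Lemma~\ref{lem:extremal}. Write $x\preceq y$ if $f(y)-f(x)=d(x,y)$. For a
compact set $K$, let $P(K)$ be the closed set of all $x$ with $x\preceq y$ for
some $y\in K$. The relation $\preceq$ and the perturbation below are borrowed
from Kantorovich duality \cite[Chapter 5]{Vi}, and the next lemma is a marriage
condition in the spirit of Strassen \cite{St}.

\begin{lem}\label{lem:hall}
If $K\subset\{f>a\}$ is compact, then $\mu(P(K))\ge\mu(K)/\mu(f>a)$.
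\end{lem}

\begin{proof}
Let $g$ be $1$-Lipschitz with $f-g$ bounded. We first show that the mean of
$f-g$ on $\{f\le a\}$ is at most its mean on $\{f>a\}$. Take $h$ as in
Proposition~\ref{prop:comparison}(2). Adding a constant to $g$, we may assume
$h(a)=a$. Then $h(s)\ge\min\{s,a\}$, so $\mu(g<t)\le\mu(f<t)$ for $t\le a$, and
\begin{align*}
\int_{\{f\le a\}}(f-g)\,d\mu
&\le\int_X(\min\{f,a\}-\min\{g,a\})\,d\mu\\
&=\int_{-\infty}^a(\mu(g<t)-\mu(f<t))\,dt\le0.
\end{align*}
In the same way, $h(s)\le\max\{s,a\}$ gives $\int_{\{f>a\}}(f-g)\,d\mu\ge0$.
This proves the assertion. Consequently, the mean of $f-g$ on $X$ is also at
most its mean on $\{f>a\}$.

We may assume $K\ne\emptyset$. Apply the last inequality to
\[
g_\delta(x):=\max\Bigl\{f(x)-\delta,\ \max_{y\in K}(f(y)-d(x,y))\Bigr\},
\qquad\delta>0.
\]
The functions $(f-g_\delta)/\delta$ take values in $[0,1]$. As $\delta\to0+$
they tend pointwise to the indicator of $X\setminus P(K)$. Since
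$K\subset P(K)$, we obtain $1-\mu(P(K))\le1-\mu(K)/\mu(f>a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ae}]
Fix $\varepsilon>0$ and put $m_n:=\mu(f>n)>0$ for $n\ge1$. As $X$ is complete
and separable, there are compact sets $K_n\subset\{f>n\}$ with
$m_n-\mu(K_n)\le2^{-n}\varepsilon\,m_1\cdots m_n$. Given $N$, define
$P_{N+1}:=X$ and $P_n:=P(K_n\cap P_{n+1})$ for $n=N,\dots,1$. By
Lemma~\ref{lem:hall},
\[
1-\mu(P_n)\le\frac{(m_n-\mu(K_n))+(1-\mu(P_{n+1}))}{m_n},
\]
and iterating gives $\mu(P_1)\ge1-\varepsilon$. The closed set $P_1$ consists of
the points $x$ that admit a chain $x\preceq y_1\preceq\dots\preceq y_N$ with
$y_n\in K_n$. These sets decrease as $N$ grows, so their intersection has
measure at least $1-\varepsilon$. By compactness of the $K_n$ and a diagonal
argument, each point $x$ of the intersection admits an infinite chain. Joining
its consecutive points by minimal geodesics gives a ray from $x$ along which $f$
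increases at unit rate.

Since $\varepsilon$ is arbitrary, such a ray issues from almost every point, and
the same is true for $-f$. The two rays form an $f$-line. We saw in
Section~\ref{sec:proof} that $f$-lines are straight lines that cross only at
branch points.
\end{proof}

\end{document}
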